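\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\newtheorem{lab}[prop]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\bil}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sxdeg}{sxdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[The extension degree of spectral convex sets]
{The semidefinite extension degree\\of spectral convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest block size in a semidefinite lift of any
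closed convex set of real symmetric matrices that is defined in terms
of eigenvalues. It is the maximum of two numbers: the block size
needed for the set of eigenvalue vectors, and the largest number of
vertices of a simplex that symmetric sections of this set
approximate. It follows that the degree $r$ derivative relaxation of
the positive semidefinite cone has a lift with $r\times r$ blocks,
which matches a lower bound of Saunderson. We also find the optimal
block size for all Schur--Horn orbitopes, and we show that Schatten
$p$-norms are second-order cone representable for all rational $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

A set of real symmetric $n\times n$ matrices is \emph{spectral} if
membership depends only on the eigenvalues. Write $\sfS^n$ for the
space of these matrices, and $\lambda(X)$ for the vector of
eigenvalues of $X\in\sfS^n$, in decreasing order. By a theorem that
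goes back to Davis \cite{da}, the closed convex spectral sets are the
sets
$$\Lambda(K)\>=\>\{X\in\sfS^n\colon\lambda(X)\in K\},$$
where $K\subseteq\R^n$ is closed, convex and invariant under
permutations of the coordinates. See \cite{ss} for their geometry.

Many standard constraints of matrix optimization are of this kind.
The orthant gives the positive semidefinite cone $\sfS^n_+$, and the
$\ell_p$-ball gives the unit ball of the Schatten $p$-norm. The convex
hull $\Pi(a)$ of the permutations of a vector $a$ gives the
\emph{Schur--Horn orbitope} $\Lambda(\Pi(a))$ of \cite{sss}. With
$E_j$ denoting the $j$-th elementary symmetric polynomial, the cones
$$\Gamma^n_r\>=\>\{x\in\R^n\colon E_1(x)\ge0,\dots,E_r(x)\ge0\}
\qquad(1\le r\le n)$$
give the \emph{derivative relaxations} $\Lambda(\Gamma^n_r)$ of
$\sfS^n_+$ \cite{re}.

The \emph{semidefinite extension degree} $\sxdeg(C)$ of a convex set
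$C$, due to Averkov \cite{av}, measures how large the blocks in a
semidefinite formulation of $C$ must be. It is the least $d\ge1$ for
which $C$ is a linear image of the solution set of finitely many
linear matrix inequalities of size at most $d\times d$. It is $\infty$
if there is no such $d$. Polyhedra have degree one, and
$\sxdeg(C)\le2$ says that $C$ is second-order cone representable. For
a convex function, these notions refer to the epigraph.

The standard lift of a spectral set, by Ben-Tal and Nemirovski
\cite[Sect.~4.2]{btn}, adds blocks of size $n\times n$ to a lift of
$K$. It gives
\begin{equation}\label{range}
\sxdeg(K)\>\le\>\sxdeg\Lambda(K)\>\le\>\max\{\sxdeg(K),\,n\}.
\end{equation}
The problem is to decide when these large blocks are needed. Fawzi
\cite{fa} proved that $\sfS^3_+$ has no second-order cone lift, and
Averkov \cite{av} showed $\sxdeg(\sfS^n_+)=n$ for all $n$. Saunderson
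\cite[Sect.~2.1.4]{sa} deduced $\sxdeg\Lambda(\Gamma^n_r)\ge r$. The
known descriptions of $\Lambda(\Gamma^n_r)$ use blocks of size $n$
\cite{sp} or more \cite{ku}, and to our knowledge the gap has remained
open for all $3\le r<n$. At the lower end of \eqref{range}, Scheiderer
\cite{s2} obtained second-order cone lifts for convex bodies with
Nash-smooth, positively curved boundary, and for Nash-smooth
hyperbolicity cones. These hypotheses fail for $\Lambda(\Gamma^n_r)$
with $r\ge3$, and for Schatten balls with $p\ne2$.

We close the gap in \eqref{range} for every $K$. For the three
families above, the answer is as follows.

\begin{thm}\label{applications}
\hfil
\begin{itemize}
\item[(a)]
$\sxdeg\Lambda(\Gamma^n_r)=r$ for all $1\le r\le n$.
\item[(b)]
Let $a_1\ge\cdots\ge a_n$ be real numbers, not all equal, and let
$\mu$ be the largest multiplicity among them. Then the orbitope
$\Lambda(\Pi(a))$ and the function $X\mapsto\sum_ia_i\lambda_i(X)$
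both have semidefinite extension degree $\mu+1$.
\item[(c)]
Let $f\colon\R\to\R$ be convex and semialgebraic, and let $n\ge3$.
The function $X\mapsto\tr f(X)$ on $\sfS^n$ is second-order cone
representable if $f$ is differentiable and, for some constant $M$,
\begin{equation}\label{qs}
|f'(s+t)-f'(s)|\>\le\>M\,|f'(s)-f'(s-t)|\qquad(s,t\in\R).
\end{equation}
In every other case its semidefinite extension degree is $n$.
\item[(d)]
For rational $p>1$, the Schatten $p$-norm of real or complex matrices
of any fixed format is second-order cone representable.
\end{itemize}
\end{thm}

For example, by (b) the sum of the $k$ largest eigenvalues ($0<k<n$)
has degree $\max\{k,n-k\}+1$. Condition \eqref{qs} is the
quasisymmetry condition of Beurling and Ahlfors \cite{ba}.

All of this comes from one formula. Cut $K$ by an affine space along
which $m$ coordinates vary with constant sum, the others being fixed.
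Let $\sigma(K)$ be the largest $m$ for which such sections, after
rescaling, come arbitrarily close to a regular simplex with $m$
vertices. The precise definition is \ref{dfnsigma}. In order to
include epigraphs, we let $K$ have further coordinates that are not
permuted (see \ref{setup}).

\begin{thm}\label{main}
For every non-empty closed convex symmetric set $K$,
$$\sxdeg\Lambda(K)\>=\>\max\{\sxdeg(K),\,\sigma(K)\}.$$
\end{thm}

The lower bound follows from Averkov's theorem by a limit argument.
The main content is the upper bound. It says that approximate copies
of smaller positive semidefinite cones are the only reason why the
passage from vectors to matrices can raise the block size. Our proof
does not bound the number of blocks.

Section~\ref{sections} introduces $\sigma(K)$ and expresses it by a
bilinear inequality. Theorem~\ref{main} is proved in
Section~\ref{proofmain}. For the upper bound we use the tensor
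evaluation criterion of \cite{s1}, together with a device from
\cite{s2} for decomposing positive definite forms.
Section~\ref{proofappl} computes $\sigma(K)$ for the sets in
Theorem~\ref{applications}.

\emph{Notation}:
The unit vectors are $e_1,e_2,\dots$, and $A^t$ is the transpose of a
matrix~$A$. For a convex set $C$, the cone of affine-linear functions
that are non-negative on $C$ is written $P_C$. Affine sections, finite
products and linear images do not increase $\sxdeg$. By
\cite[Cor.~1.9]{s1} one has
\begin{equation}\label{closure}
\sxdeg(\ol C)\>\le\>\sxdeg(P_C)\>\le\>\sxdeg(C).
\end{equation}
(Unlike \cite{s1}, we give affine spaces the degree one.)


\section{Simplicial sections of symmetric convex sets}\label{sections}

\begin{lab}\label{setup}
Fix $N\ge n$. A set $K\subseteq\R^N$ will be called \emph{symmetric}
if it is invariant under permutations of the first $n$ coordinates.
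From now on $K$ is non-empty, closed, convex and symmetric. For
$x\in\R^N$ put $x'=(x_{n+1},\dots,x_N)$, and define
$$\Lambda(K)\>=\>\{(X,x')\in\sfS^n\times\R^{N-n}\colon
(\lambda(X),x')\in K\}.$$
Let $c\in\R$ and $y\in\R^N$, and let $Y\in\sfS^n$ have eigenvalues
$y_1,\dots,y_n$. Then
\begin{equation}\label{valid}
c-\tr(XY)-\bil{y'}{x'}\ge0\text{ on }\Lambda(K)
\quad\Longleftrightarrow\quad c-\bil yx\ge0\text{ on }K.
\end{equation}
To see this we may take $Y$ diagonal. For ``$\Rightarrow$'', restrict
to diagonal matrices $X$. For ``$\Leftarrow$'', use Schur's theorem
that the diagonal of $X$ lies in $\Pi(\lambda(X))$.

A point $(X,x')\notin\Lambda(K)$ violates one of these inequalities,
with $Y$ diagonal in an eigenbasis of $X$. So $\Lambda(K)$ is closed
and convex. Its section by the diagonal matrices is $K$, and therefore
$\sxdeg(K)\le\sxdeg\Lambda(K)$.
\end{lab}

For $2\le m\le n$ let
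\begin{align*}
V_m&\>=\>\{w\in\R^N\colon w_1+\cdots+w_m=0,\ w_i=0\text{ for }i>m\},\\
\Delta_m&\>=\>\{w\in V_m\colon w_i\ge-\tfrac1m\text{ for }i\le m\}.
\end{align*}
Thus $\Delta_m$ is the regular simplex with vertices
$w^i=e_i-\frac1m(e_1+\cdots+e_m)$, $i=1,\dots,m$.

\begin{dfn}\label{dfnsigma}
The set $K$ has \emph{simplicial sections of order $m$} if, for every
$\epsilon>0$, there are $z\in\R^N$ with $z_1=\cdots=z_m$ and a real
number $t\ne0$ such that
\begin{equation}\label{sandwich}
z+t\Delta_m\>\subseteq\>K\cap(z+V_m)\>\subseteq\>
z+(1+\epsilon)t\Delta_m.
\end{equation}
We let $\sigma(K)$ be the largest such $m\in\{2,\dots,n\}$, and put
$\sigma(K)=1$ if there is none.
\end{dfn}

Both signs of $t$ are allowed, and $z$ and $t$ may depend on
$\epsilon$.

\begin{lab}\label{pairs}
An \emph{$m$-pair} for $K$ consists of a point $x\in K$ and a function
$\ell=c-\bil y\cdot\in P_K$ such that
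$$x_2=\cdots=x_m\quad\text{and}\quad y_1=\cdots=y_{m-1}.$$
Its \emph{weight} is
$$b(x,\ell)\>=\>(x_1-x_m)(y_1-y_m).$$
Given an $m$-pair, put $t=x_1-x_m$ and $z=x-tw^1$. Then
$z_1=\cdots=z_m$. Since $\bil yw=(y_m-y_1)w_m$ for $w\in V_m$, we get
\begin{equation}\label{restrict}
\ell(z+tw)\>=\>\ell(x)+b(x,\ell)\Bigl(w_m+\frac1m\Bigr)
\qquad(w\in V_m).
\end{equation}
\end{lab}

\begin{lem}\label{bilinear}
The set $K$ has simplicial sections of order $m$ if and only if, for
every $\eta>0$, there is an $m$-pair with $\ell(x)<\eta\,b(x,\ell)$.
\end{lem}

\begin{proof}
Let such a pair be given. Then $b(x,\ell)>0$, so $t\ne0$ in the
notation of \ref{pairs}. The vertices of $z+t\Delta_m$ are
permutations of $x$, so this simplex lies in $K$. If $w\in V_m$ and
$z+tw\in K$, then \eqref{restrict} gives $w_m\ge-\frac1m-\eta$. By
symmetry the same bound holds for $w_1,\dots,w_{m-1}$. This is
\eqref{sandwich} with $\epsilon=m\eta$.

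Conversely assume \eqref{sandwich}, and let $w^*$ be the barycenter of
$w^1,\dots,w^{m-1}$. The point $z+(1+2\epsilon)tw^*$ is not in $K$, so
some $\ell\in P_K$ is negative there. This remains true after
averaging $\ell$ over the permutations of the first $m-1$ coordinates.
Now $x=z+tw^1$ and $\ell$ form an $m$-pair, and \eqref{restrict} gives
$\ell(x)<\frac{2\epsilon}m\,b(x,\ell)$.
\end{proof}

\begin{lab}\label{polytope}
A polytope $K$ has simplicial sections of order $m$ if and only if
some $m$-pair satisfies $\ell(x)=0<b(x,\ell)$. Indeed, the $m$-pairs
form the product of a polytope and a finitely generated cone, and
$\ell(x)-\eta\,b(x,\ell)$ is affine in $x$ and linear in $\ell$. So
its non-negativity can be tested on finitely many pairs. If none of
them has $\ell(x)=0<b(x,\ell)$, a small $\eta>0$ passes the test.
\end{lab}

\begin{examples}
Let $N=n\ge3$ in the first two examples.
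\smallskip

1.\enspace
The Euclidean ball has $\sigma=2$, because its sections are balls.
\smallskip

2.\enspace
The cube $[-1,1]^n$ has $\sigma=n$, as the pair $x=(-1,1,\dots,1)$,
$\ell=1-x_n$ shows. So does the $\ell_1$-ball, with $x=e_1$ and
$\ell=1-x_1-\cdots-x_{n-1}$. Hence Theorem \ref{applications}(d) does
not extend to $p=1$ or $p=\infty$.
\smallskip

3.\enspace
Let $f(s)=s^2$ for $s\ge0$ and $f(s)=s^4$ for $s\le0$. The epigraph
$K\subseteq\R^{n+1}$ of $\sum_if(x_i)$ is strictly convex, so none of
its sections is a triangle. But \eqref{qs} fails at $s=0$, and we will
see in \ref{trace} that this forces $\sigma(K)=n$. So the
approximation in Definition~\ref{dfnsigma} cannot be omitted.
\end{examples}


\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{lab}\label{factor}
The lower bound comes first. A \emph{$(d,r)$-factorization} of a real
function $\kappa(u,v)$ on a product of two sets is an identity
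$$\kappa(u,v)\>=\>\sum_{\rho=1}^r\tr\bigl(A_\rho(u)B_\rho(v)\bigr)$$
with arbitrary maps $A_\rho$, $B_\rho$ into $\sfS^d_+$. We use the
factorization theorem of Gouveia, Parrilo and Thomas \cite{gpt} in two
forms. If $C$ is closed and convex with $\sxdeg(C)\le d$, then
$(\xi,f)\mapsto f(\xi)$ on $C\times P_C$ has a $(d,r)$-factorization
for some $r$ (see also \cite[Rem.~2.12]{s1}). Conversely, if the
pairing between a closed convex cone $C$ and its dual has a
$(d,r)$-factorization, then $\sxdeg(C)\le d$ (see also \cite{av}).
\end{lab}

\begin{lem}\label{limit}
Fix $d$, $r$ and $m$. Suppose that, for a sequence of numbers
$\delta\in[0,1]$ tending to zero, the function $\bil uv^2+\delta$ of
two unit vectors in $\R^m$ has a $(d,r)$-factorization. Then $d\ge m$.
\end{lem}

\begin{proof}
We rescale the factors so that they become bounded, an idea from
\cite{bdp}. Consider a non-zero summand $\tr(A(u)B(v))$. Its values
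are at most $2$. Write it in the same form with matrices of the
smallest possible size $e\le d$. Then the ranges of the $A(u)$ span
$\R^e$, since otherwise both families could be compressed to their
span. The same holds for the $B(v)$.

Some finite sum of the $B(v)$ is therefore positive definite, which
shows that the $A(u)$ are bounded. Their closed convex hull contains a
matrix $A_0$ of maximal determinant, and $A_0$ is positive definite.
After passing to $A_0^{-1/2}A(u)A_0^{-1/2}$ and
$A_0^{1/2}B(v)A_0^{1/2}$ we have $A_0=I$, so $\tr B(v)\le2$. The
derivative of $\det((1-t)I+tA(u))$ at $t=0$ is non-positive, so
$\tr A(u)\le e$. Pad the matrices with zeros to size $d$.

Now all factors take their values in one compact set, independent of
$\delta$. By Tychonoff's theorem the factorizations have a cluster
point for pointwise convergence, and this is a $(d,r)$-factorization
of $\bil uv^2$. Choosing a spectral decomposition for each matrix in
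$\sfS^m_+$, we obtain a $(d,r)$-factorization of $\tr(XY)$ on
$\sfS^m_+\times\sfS^m_+$. Hence $\sxdeg(\sfS^m_+)\le d$. The left hand
side equals $m$ by \cite{av}.
\end{proof}

\begin{lab}\label{lower}
Let $m=\sigma(K)\ge2$, and let $(x,\ell)$ be an $m$-pair with
$\ell=c-\bil y\cdot$. For unit vectors $u,v\in\R^m$ form the block
diagonal matrices
\begin{align*}
X_u&\>=\>\diag\bigl(x_mI_m+(x_1-x_m)uu^t,\ x_{m+1},\dots,x_n\bigr),\\
Y_v&\>=\>\diag\bigl(y_1I_m-(y_1-y_m)vv^t,\ y_{m+1},\dots,y_n\bigr).
\end{align*}
Their eigenvalues are $x_1,\dots,x_n$ and $y_1,\dots,y_n$. So
$(X_u,x')\in\Lambda(K)$, and $Y_v$ defines a function
$f_v\in P_{\Lambda(K)}$ by \eqref{valid}. Up to an additive constant,
$\tr(X_uY_v)$ equals $-b(x,\ell)\bil uv^2$. Evaluating at $u=e_1$,
$v=e_m$ determines the constant, and we find
$$f_v(X_u,x')\>=\>\ell(x)+b(x,\ell)\,\bil uv^2.$$
By Lemma \ref{bilinear} we can arrange that $b(x,\ell)=1$ and that
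$\ell(x)$ is arbitrarily small. If $\sxdeg\Lambda(K)\le d$, then one
fixed factorization on $\Lambda(K)\times P_{\Lambda(K)}$ restricts to
all these functions. Lemma~\ref{limit} gives $d\ge m$. Together with
\ref{setup}, this proves
$\sxdeg\Lambda(K)\ge\max\{\sxdeg(K),\sigma(K)\}$.
\end{lab}

\begin{lab}\label{tensors}
For the upper bound we work over real closed fields $R\supseteq\R$.
All tensor products are over $\R$. For $d\ge1$, let
$\Sigma_d\subseteq R\otimes R$ be the set of finite sums of squares of
tensors of rank at most $d$. If $f=c-\bil y\cdot$ is an affine-linear
function with coefficients in $R$, its \emph{tensor evaluation} at a
point $\xi$ with coordinates in $R$ is
$$f^\otimes(\xi)\>=\>1\otimes c-\sum_i\xi_i\otimes y_i.$$
The extension of a semialgebraic set $C$ to $R$ is denoted $C_R$.

Let $\cO\subseteq R$ be the ring of elements that are bounded by a
real number. Each $a\in\cO$ differs by an infinitesimal from a unique
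real number $\ol a$. Put $\cB=\cO\otimes\cO$. The \emph{residue} map
$\cB\to\R$, $\gamma\mapsto\ol\gamma$, is the ring homomorphism that
sends $a\otimes b$ to $\ol a\,\ol b$. For $a\ge0$ and $b>0$ in $R$ we
write $a\ll b$ if $a/b$ is infinitesimal. We need two results of
Scheiderer.
\end{lab}

\begin{thm}[{\cite[Thm.~3.10 and Prop.~3.5]{s1}}]\label{criterion}
\hfil
\begin{itemize}
\item[(a)]
Let $C$ be a closed convex semialgebraic set and $d\ge1$. Then
$\sxdeg(C)\le d$ if and only if $f^\otimes(\xi)\in\Sigma_d$ for all
real closed $R\supseteq\R$, all $\xi\in C_R$ and all affine-linear $f$
over $R$ that are non-negative on $C_R$.
\item[(b)]
An element of $\cB$ with positive residue is a finite sum of tensors
$a\otimes b$ with $a,b>0$.
\end{itemize}
\end{thm}

The set $\Sigma_d$ is stable under addition, and under multiplication
by $a\otimes b=(\sqrt a\otimes\sqrt b)^2$ for $a,b\ge0$. By (b), it
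contains all elements of $\cB$ with positive residue and is stable
under multiplication by them.

\begin{lab}\label{expand}
Put $d=\max\{\sxdeg(K),\sigma(K)\}$. We may assume $d<\infty$, so that
$K$ and $\Lambda(K)$ are semialgebraic. Fix $R$, a point
$\xi=(X,\lambda')\in\Lambda(K)_R$, and a function
$$f(Z,z')\>=\>c-\tr(ZY)-\bil{\nu'}{z'}$$
over $R$ that is non-negative on $\Lambda(K)_R$. We have to prove
$f^\otimes(\xi)\in\Sigma_d$.

Write $X=\sum_i\lambda_iu_iu_i^t$ and $Y=\sum_j\nu_jv_jv_j^t$, with
orthonormal bases $(u_i)$ and $(v_j)$ of $R^n$ and with
$\lambda_1\ge\cdots\ge\lambda_n$ and $\nu_1\ge\cdots\ge\nu_n$.
Appending $\lambda'$ and $\nu'$ gives vectors $\lambda,\nu\in R^N$. We
have $\lambda\in K_R$, and $c-\bil\nu\cdot$ is non-negative on $K_R$
by \eqref{valid} and the Tarski principle. So
Theorem~\ref{criterion}(a), applied to $K$, gives
$$s\>:=\>1\otimes c-\sum_{i=1}^N\lambda_i\otimes\nu_i\>\in\>\Sigma_d.$$

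The entries of the $u_i$ and $v_j$ lie in $\cO$. Put
$$g_{ij}\>=\>\sum_{h=1}^n(u_i)_h\otimes(v_j)_h\>\in\>\cB.$$
Then
$$f^\otimes(\xi)\>=\>s+\sum_{i,j=1}^n(\lambda_i\otimes\nu_j)
(\delta_{ij}-g_{ij}^2).$$
The matrix $(g_{ij})$ is a product of two orthogonal matrices over
$\cB$. Hence all rows and columns of $(\delta_{ij}-g_{ij}^2)$ sum to
zero. We sum by parts, as in the classical proof of the inequality
$\tr(XY)\le\bil{\lambda(X)}{\lambda(Y)}$. In terms of the gaps
$$\alpha_k=\lambda_k-\lambda_{k+1}\ge0,\qquad
\beta_l=\nu_l-\nu_{l+1}\ge0\qquad(1\le k,l<n)$$
the result is
\begin{equation}\label{abel}
f^\otimes(\xi)\>=\>s+\sum_{k,l=1}^{n-1}\tau_{kl},\qquad
\tau_{kl}=(\alpha_k\otimes\beta_l)\,D_{kl},
\end{equation}
where $D_{kl}=\min\{k,l\}-\sum_{i\le k,\,j\le l}g_{ij}^2$. Using
orthogonality once more,
\begin{equation}\label{corner}
D_{kl}=\sum_{i\le k,\ j>l}g_{ij}^2\quad(k\le l),\qquad
D_{kl}=\sum_{i>k,\ j\le l}g_{ij}^2\quad(k\ge l).
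\end{equation}
\end{lab}

A single tensor $g_{ij}$ can have rank $n$. The next lemma shows that
the rank can be lowered when a whole rectangle of squares $g_{ij}^2$
is present. The last step of its proof adapts an argument from
\cite[Lemma~3.12]{s2}.

\begin{lem}\label{rectangle}
Let $I,J\subseteq\{1,\dots,n\}$ be non-empty with $|I|+|J|\le n$, and
put $e=n-|I|-|J|+2$. If the elements $\gamma_{ij}\in\cB$ have positive
residues, then
$$\theta\>:=\>\sum_{i\in I,\ j\in J}\gamma_{ij}\,g_{ij}^2
\>\in\>\Sigma_e.$$
\end{lem}

\begin{proof}
Let $p=|I|$ and $r=|J|$, and renumber so that $I=\{1,\dots,p\}$ and
$J=\{1,\dots,r\}$. Let $U$ and $V$ be the matrices with columns $u_i$
($i\in I$) and $v_j$ ($j\in J$). The $g_{ij}$ in question are the
entries of $G=(U^t\otimes1)(1\otimes V)$. If $\ol G\ne0$, then
$\ol\theta>0$ and we are done.

Suppose $\ol G=0$. Then the columns of $\ol U$ and $\ol V$ together
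are orthonormal in $\R^n$. Multiplying $U$ and $V$ from the left by
the same real orthogonal matrix does not change $G$. So we may assume
that $\ol U$ consists of the first $p$ columns of the identity matrix,
and $\ol V$ of the last $r$ columns. Let $U_0$ be the top $p\times p$
block of $U$, and $V_0$ the bottom $r\times r$ block of $V$. Both have
the identity as residue, so they are invertible over $\cO$. Write
$$U=\begin{pmatrix}I_p\\A\\A'\end{pmatrix}U_0,\qquad
V=\begin{pmatrix}C'\\C\\I_r\end{pmatrix}V_0,$$
where $A$ and $C$ have $e-2$ rows. Then
$G=(U_0^t\otimes1)\,H\,(1\otimes V_0)$ with
$$H\>=\>1\otimes C'+(A^t\otimes1)(1\otimes C)+(A')^t\otimes1.$$
For real vectors $a\in\R^p$ and $b\in\R^r$, the tensor
\begin{equation}\label{lowrank}
a^tHb\>=\>1\otimes(a^tC'b)+\sum_{h=1}^{e-2}(Aa)_h\otimes(Cb)_h
+(b^tA'a)\otimes1
\end{equation}
has rank at most $e$. It remains to express $\theta$ by squares of
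such tensors.

Let $Z$ be a $p\times r$ matrix of variables. Let $\phi_i\in\cB^p$ and
$\psi_j\in\cB^r$ be the columns of $U_0\otimes1$ and $1\otimes V_0$.
The quadratic form
$$Q(Z)\>=\>\sum_{i,j}\gamma_{ij}\,(\phi_i^tZ\psi_j)^2$$
over $\cB$ satisfies $Q(H)=\theta$, and its residue is
$\ol Q=\sum_{i,j}\ol\gamma_{ij}Z_{ij}^2$.

Let $a$ run through the vectors $e_i$ and $e_i\pm e_{i'}$ ($i<i'$) in
$\R^p$, let $b$ run through the analogous vectors in $\R^r$, and put
$q_{ab}(Z)=(a^tZb)^2$. The matrices $aa^t$ span $\sfS^p$, and the
matrices $bb^t$ span $\sfS^r$. Since
$(\phi^tZ\psi)^2=\tr(\phi\phi^tZ\psi\psi^tZ^t)$ is bilinear in
$\phi\phi^t$ and $\psi\psi^t$, it follows that
$$Q\>=\>\sum_{a,b}c_{ab}\,q_{ab}\qquad\text{for some }c_{ab}\in\cB.$$
On the other hand,
$\sum_{a,b}q_{ab}=(2p-1)(2r-1)\sum_{i,j}Z_{ij}^2$. For small real
$\epsilon>0$, therefore, $\ol Q-\epsilon\sum_{a,b}q_{ab}$ is a positive
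combination of the forms $Z_{ij}^2$, and these occur among the
$q_{ab}$. So $\ol Q=\sum_{a,b}c'_{ab}q_{ab}$ with real numbers
$c'_{ab}>0$. We conclude that
$$Q\>=\>\sum_{a,b}\bigl(c_{ab}-\ol c_{ab}+c'_{ab}\bigr)\,q_{ab},$$
where every coefficient has positive residue. Substituting $Z=H$ and
using \eqref{lowrank} gives $\theta\in\Sigma_e$.
\end{proof}

\begin{lab}\label{reduced}
We now sort the terms of \eqref{abel} by the sizes of the gaps. Only
index pairs $(k,l)$ with $\alpha_k>0$ and $\beta_l>0$ contribute, and
only these will be considered. Call $(p,q)$ \emph{reduced} if every
index $j$ between $p$ and $q$, ends included, satisfies
$$\alpha_j\ll\alpha_p\ \text{ for }j\ne p,\qquad
\beta_j\ll\beta_q\ \text{ for }j\ne q.$$
Call $(k,l)$ \emph{subordinate} to $(p,q)$ if $\alpha_k/\alpha_p$ and
$\beta_l/\beta_q$ lie in $\cO$, and if
$$k\le p\le q\le l\qquad\text{or}\qquad k\ge p\ge q\ge l.$$

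Every pair is subordinate to a reduced one. Indeed, if $(k,l)$ is not
reduced, there is an index $j$ between $k$ and $l$ such that either
$j\ne k$ and $\alpha_k\in\cO\alpha_j$, or $j\ne l$ and
$\beta_l\in\cO\beta_j$. Replace $k$ by $j$ in the first case and $l$
by $j$ in the second. This lowers $|k-l|$, so the process ends.

A reduced pair $(p,q)$ is \emph{short} if $|p-q|+2\le\sigma(K)$, and
\emph{long} otherwise. Short pairs will be handled by
Lemma~\ref{rectangle}. For long pairs, the tensor $s$ has something to
spare:
\end{lab}

\begin{lem}\label{long}
If $(p,q)$ is a long reduced pair, then
$s-\eta\,(\alpha_p\otimes\beta_q)\in\Sigma_d$ for some real $\eta>0$.
\end{lem}

\begin{proof}
Put $m=|p-q|+2$, so that $\sigma(K)<m\le n$. By Lemma \ref{bilinear}
there is a real $\eta>0$ with
\begin{equation}\label{gapineq}
\ell(z)\>\ge\>2\eta\,b(z,\ell)
\end{equation}
for all $m$-pairs $(z,\ell)$. By the Tarski principle this also holds
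over $R$.

Permute the coordinates of $\lambda$ and $\nu$ simultaneously, bringing
$m$ of the indices to the front: $p,p+1,\dots,q+1$ if $p\le q$, and
$p+1,p,\dots,q$ if $p>q$, in the order listed. Call the resulting
vectors $x$ and $y$. Then $x\in K_R$, the function $c-\bil y\cdot$ is
non-negative on $K_R$, and $s=1\otimes c-\sum_ix_i\otimes y_i$. We have
$$x_1-x_2=\pm\alpha_p,\qquad y_{m-1}-y_m=\pm\beta_q,$$
with the same sign in both places. Since $(p,q)$ is reduced,
$$|x_i-x_j|\ll\alpha_p\quad(2\le i,j\le m),\qquad
|y_i-y_j|\ll\beta_q\quad(1\le i,j<m).$$

Let $\hat x$ arise from $x$ by replacing each of $x_2,\dots,x_m$ by
their mean. Let $\hat y$ arise from $y$ by replacing each of
$y_1,\dots,y_{m-1}$ by their mean. Consider the section
$K'=\{z\in K\colon z_2=\cdots=z_m\}$, which has $\sxdeg(K')\le d$. By
symmetry and convexity, $\hat x\in K'_R$, and $c-\bil{\hat y}\cdot$ is
non-negative on $K_R$. So \eqref{gapineq} says that the affine-linear
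function
$$h(z)\>=\>c-\bil{\hat y}z-2\eta\,(\hat y_1-\hat y_m)(z_1-z_m)$$
is non-negative on $K'_R$. Theorem \ref{criterion}(a) gives
$h^\otimes(\hat x)\in\Sigma_d$.

The vectors $\hat x-x$ and $\hat y-y$ are supported on the first $m$
coordinates and have coordinate sum zero. Therefore
\begin{align*}
s-h^\otimes(\hat x)\>=\>{}&2\eta\,(\hat x_1-\hat x_m)\otimes
(\hat y_1-\hat y_m)\\
&+\sum_{i=1}^m(\hat x_i-x_i)\otimes(\hat y_i-\hat y_1)
+\sum_{i=1}^m(x_i-x_1)\otimes(\hat y_i-y_i).
\end{align*}
Divide the right hand side by $\alpha_p\otimes\beta_q$. All terms then
lie in $\cB$. The first has residue $2\eta$, and the others have
residue zero. Thus
$s-\eta\,(\alpha_p\otimes\beta_q)-h^\otimes(\hat x)$ is
$\alpha_p\otimes\beta_q$ times an element of residue $\eta$, and so it
lies in $\Sigma_1$.
\end{proof}

\begin{lab}\label{finish}
We can now show that the tensor \eqref{abel} lies in $\Sigma_d$. If
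$(p,q)$ is reduced and short, then $\tau_{pq}\in\Sigma_d$ by
Lemma~\ref{rectangle}, since the rectangles in \eqref{corner} for
$D_{pq}$ have $e=|p-q|+2\le d$.

Let $(k,l)$ be any of the remaining pairs. Choose a reduced pair
$(p,q)$ to which it is subordinate. The element
$\gamma=(\alpha_k/\alpha_p)\otimes(\beta_l/\beta_q)$ of $\cB$ has
non-negative residue. Put $\epsilon=n^{-2}$.

Suppose that $(p,q)$ is short. By \eqref{corner}, the rectangle of
$D_{kl}$ is contained in a rectangle for $D_{pq}$. So
Lemma~\ref{rectangle} gives
\begin{equation}\label{absorb1}
\tau_{kl}+\epsilon\tau_{pq}\>=\>(\alpha_p\otimes\beta_q)
(\gamma D_{kl}+\epsilon D_{pq})\>\in\>\Sigma_d.
\end{equation}
Suppose that $(p,q)$ is long, and take $\eta$ from Lemma \ref{long}.
Since $\gamma D_{kl}+\epsilon\eta$ has positive residue,
\begin{equation}\label{absorb2}
\tau_{kl}+\epsilon s\>=\>(\alpha_p\otimes\beta_q)
(\gamma D_{kl}+\epsilon\eta)
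+\epsilon\bigl(s-\eta\,(\alpha_p\otimes\beta_q)\bigr)\>\in\>\Sigma_d.
\end{equation}

There are fewer than $n^2$ pairs. Hence $f^\otimes(\xi)$ is the sum of
the tensors \eqref{absorb1} and \eqref{absorb2}, plus non-negative
real multiples of $s$ and of the $\tau_{pq}$ for short reduced pairs.
All of these lie in $\Sigma_d$. Theorem \ref{criterion}(a) gives
$\sxdeg\Lambda(K)\le d$, and Theorem~\ref{main} is proved.
\qed
\end{lab}


\section{Proof of Theorem \ref{applications}}\label{proofappl}

In each case we determine $\sigma(K)$ and bound $\sxdeg(K)$. For
part~(a), the bound on $\sigma$ is a matter of degree.

\begin{lem}\label{degree}
Assume that $K$ has non-empty interior. Let $h$ be a polynomial of
degree $r\ge1$ that vanishes on $\partial K$ and has no zero in
$\interior K$. Then $\sigma(K)\le r$.
\end{lem}

\begin{proof}
Let $m=\sigma(K)\ge2$. The set $K$ has an interior point whose first
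$n$ coordinates agree. The inequality in Lemma \ref{bilinear} is
strict, so we may move $x$ slightly towards this point and assume
$x\in\interior K$. The proof of that lemma then gives \eqref{sandwich}
with $z\in\interior K$.

The polynomial $w\mapsto h(z+tw)$ on $V_m$ is non-zero, and it has a
zero on the segment from $w$ to $(1+\epsilon)w$ for every $w$ in the
relative boundary of $\Delta_m$. Normalize its coefficient vector and
let $\epsilon\to0$. A subsequence converges to a non-zero polynomial
of degree at most $r$ that vanishes on the $m$ facets of $\Delta_m$.
Hence $m\le r$.
\end{proof}

The next lemma puts the Marcus--Lopes recursion \cite{ml} into conic
form. Br\"and\'en \cite{br} used the same recursion to show that
$\Gamma^n_r$ is spectrahedral.

\begin{lem}\label{garding}
$\sxdeg(\Gamma^n_r)\le2$ for all $1\le r\le n$.
\end{lem}

\begin{proof}
Write $x^{(i)}$ for $x$ with the $i$-th coordinate deleted, and put
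$\Gamma^n_0=\R^n$ and $E_0=1$. The following facts are standard
\cite{ga,re}. The set $\Gamma^n_r$ is a closed convex cone containing
the orthant. Its interior is $\{E_1>0,\dots,E_r>0\}$, and this is a
connected component of $\{E_r>0\}$. If $x\in\interior\Gamma^n_r$, then
$x^{(i)}\in\interior\Gamma^{n-1}_{r-1}$. Since
$E_j(x,t)=E_j(x)+tE_{j-1}(x)$, it follows that
\begin{equation}\label{fibre}
(x,t)\in\interior\Gamma^{n+1}_r\quad\Longleftrightarrow\quad
x\in\interior\Gamma^n_{r-1}\ \text{ and }\
t>-\frac{E_r(x)}{E_{r-1}(x)}.
\end{equation}
For ``$\Leftarrow$'', start with large $t$ and use connectedness.

We argue by induction on $r$. The cone $\Gamma^n_1$ is a half-space.
For $2\le r\le n+1$, let $C$ be the convex set of all
$(x,t)\in\R^{n+1}$ for which there are real numbers $w_i$, $s_i$
($i=1,\dots,n$) with
$$x-w_ie_i\in\Gamma^n_{r-1},\qquad
\begin{pmatrix}w_i&x_i\\x_i&s_i\end{pmatrix}\in\sfS^2_+,\qquad
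\sum_{i=1}^ns_i\le rt+E_1(x).$$
By induction $\sxdeg(C)\le2$. In view of \eqref{closure} it suffices
to show $\ol C=\Gamma^{n+1}_r$.

Let $x\in\interior\Gamma^n_{r-1}$. By \eqref{fibre}, the first
condition means $w_i\le E_{r-1}(x)/E_{r-2}(x^{(i)})$. So the smallest
possible value of $\sum_is_i$ is
$$\sum_{i=1}^n\frac{x_i^2\,E_{r-2}(x^{(i)})}{E_{r-1}(x)}
\>=\>E_1(x)-r\,\frac{E_r(x)}{E_{r-1}(x)}.$$
For such $x$, therefore, $(x,t)\in C$ if and only if
$t\ge-E_r(x)/E_{r-1}(x)$. Every point $(x,t)$ of $C$ has
$x\in\Gamma^n_{r-1}$, because $w_i\ge0$. By convexity, the points with
$x\in\interior\Gamma^n_{r-1}$ are dense in $C$. Comparison with
\eqref{fibre} gives $\ol C=\Gamma^{n+1}_r$.
\end{proof}

\begin{lab}
\emph{Proof of part} (a).
For $r=1$ the cone $\Lambda(\Gamma^n_r)$ is a half-space. Let $r\ge2$.
Lemma \ref{degree}, with $h=E_r$, gives $\sigma(\Gamma^n_r)\le r$. The
section of $\Gamma^n_r$ by $x_{r+1}=\cdots=x_n=0$ is the orthant of
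$\R^r$. So \eqref{sandwich} holds with $m=r$,
$z=\frac1r(e_1+\cdots+e_r)$ and $t=1$, for every $\epsilon$. Hence
$\sigma(\Gamma^n_r)=r$, and the assertion follows from
Theorem~\ref{main} and Lemma~\ref{garding}.
\end{lab}

\begin{lab}
\emph{Proof of part} (b).
The epigraph of $X\mapsto\sum_ia_i\lambda_i(X)$ is that of the support
function of $\Lambda(\Pi(a))$, so it is linearly isomorphic to
$P_{\Lambda(\Pi(a))}$. By \eqref{closure} and Theorem~\ref{main}, it is
enough to prove $\sigma(\Pi(a))=\mu+1$. We use \ref{polytope} and the
majorization inequalities
\begin{equation}\label{major}
\sum_{i\in S}x_i\>\le\>a_1+\cdots+a_{|S|}\qquad
(x\in\Pi(a),\ S\subseteq\{1,\dots,n\}).
\end{equation}
Note that $\sigma(-K)=\sigma(K)$.

Let $a_k=\cdots=a_{k+\mu-1}$. After passing to $-\Pi(a)$ if necessary,
we may assume $k>1$, so $a_{k-1}>a_k$. The function
$\ell(x)=\sum_{i\le k+\mu-2}(a_i-x_i)$ is non-negative on $\Pi(a)$ and
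vanishes at $a$. Move the $\mu+1$ coordinates $k-1,\dots,k+\mu-1$ to
the front. Then $(a,\ell)$ becomes a $(\mu+1)$-pair of weight
$a_{k-1}-a_k>0$. So $\sigma(\Pi(a))\ge\mu+1$.

Conversely let $m\ge3$, and let $(x,\ell)$ be an $m$-pair with
$\ell(x)=0<b(x,\ell)$. Write $\ell=c-\bil y\cdot$. Changing all signs
if necessary, we may assume $y_1>y_m$. The set
$S=\{i\colon y_i>y_m\}$ contains $1,\dots,m-1$ but not $m$. Let
$k=|S|$. Since $x$ maximizes $\bil y\cdot$ on $\Pi(a)$, summation by
parts shows that \eqref{major} is an equality for $S$.

Apply \eqref{major} to $S\setminus\{2\}$ and to $S\cup\{m\}$. This
gives $a_k\le x_2=x_m\le a_{k+1}$, so these numbers are all equal.
Next apply \eqref{major} to $S\setminus\{2,\dots,m-1\}$. This gives
$$a_{k-m+3}+\cdots+a_k\>\le\>(m-2)\,a_k.$$
Hence $a_{k-m+3}=\cdots=a_{k+1}$, and $\mu\ge m-1$. So
$\sigma(\Pi(a))\le\mu+1$.
\end{lab}

For part (c), let $f^*$ be the convex conjugate of $f$, and put
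$$\varphi(a,b)\>=\>f(a)+f^*(b)-ab\>\ge\>0\qquad
(a,b\in\R,\ f^*(b)<\infty).$$
The following lemma is close to known descriptions of quasisymmetric
gradient maps, compare \cite{km}. We include a proof.

\begin{lem}\label{triangle}
For a convex function $f\colon\R\to\R$ the following are equivalent:
\begin{itemize}
\item[(i)]
$f$ is differentiable and satisfies \eqref{qs} for some $M$;
\item[(ii)]
there is $\eta>0$ such that, for all $a,a'\in\R$ and all $b,b'$ at
which $f^*$ is finite,
$$\varphi(a,b)+\varphi(a',b)+\varphi(a',b')\>\ge\>
\eta\,(a-a')(b-b').$$
\end{itemize}
\end{lem}

\begin{proof}
Both conditions hold if $f$ is affine, so assume it is not. When $f$
is differentiable, call the increment of $f'$ over an interval the
\emph{mass} of that interval. Then \eqref{qs} says that adjacent
intervals of equal length have masses within a factor $M$ of each
other.

Assume (i). All non-degenerate intervals have positive mass, and
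doubling an interval towards either side multiplies its mass by at
least $1+1/M$. So $f'$ is surjective, and we can write $b=f'(s)$ and
$b'=f'(s')$. If $J$ is the interval between $a$ and $s$, then
$$\varphi(a,b)\>=\>\int_s^a\bigl(f'(u)-f'(s)\bigr)\,du\>\ge\>
\frac{\operatorname{length}(J)\cdot\operatorname{mass}(J)}{2(1+M)},$$
as one sees by integrating over the half of $J$ next to $a$. The three
terms in (ii) correspond in this way to the three links of the chain
$a,s,a',s'$. Let the longest link have length $L$ and mass $W$. Then
the left hand side of (ii) is at least $LW/(2+2M)$. All four points
lie within distance $2L$ of that link, so $|b-b'|\le(1+2M+2M^2)W$.
Since $|a-a'|\le2L$, condition (ii) follows.

Assume (ii), and put $\theta=\eta/2$. Write $f'_-$ and $f'_+$ for the
one-sided derivatives. For $s\in\R$ and $t>0$ take
$$a=s-t,\qquad a'=s,\qquad b=f'_-(s),\qquad b'=f'_+(s+\theta t).$$
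By convexity,
$$\varphi(a,b)\le t\bigl(b-f'_+(s-t)\bigr),\qquad\varphi(a',b)=0,\qquad
\varphi(a',b')\le\theta t\,(b'-b).$$
So (ii) gives
$$\theta\,\bigl(f'_+(s+\theta t)-f'_-(s)\bigr)\>\le\>
f'_-(s)-f'_+(s-t).$$
Letting $t\to0$ shows that $f$ is differentiable. The inequality then
says that stretching an interval to the right by the factor $1+\theta$
multiplies its mass by at most $1+1/\theta$. Iteration gives
\eqref{qs} for $t>0$. Condition (ii) also holds for the function
$s\mapsto f(-s)$, which takes care of $t<0$.
\end{proof}

\begin{lab}\label{trace}
\emph{Proof of part} (c).
The epigraph of $\tr f(X)$ is $\Lambda(K)$ for
$$K\>=\>\Bigl\{x\in\R^{n+1}\colon x_{n+1}\ge\sum_{i=1}^nf(x_i)\Bigr\}.$$
Closed convex semialgebraic sets in the plane have $\sxdeg\le2$, by
the main theorem of \cite{s1}. Applying this to the epigraph of $f$
gives $\sxdeg(K)\le2$.

Suppose that the conditions of Lemma \ref{triangle} hold. Let $m\ge3$,
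and let $(x,\ell)$ be an $m$-pair with $\ell=c-\bil y\cdot$. Then
$y_{n+1}\le0$. If $y_{n+1}=0$, then $y=0$ and the weight is zero.
Otherwise scale $\ell$ so that $y_{n+1}=-1$. Now $\ell\in P_K$ means
$c\ge\sum_{i\le n}f^*(y_i)$, and so
$\ell(x)\ge\sum_{i\le n}\varphi(x_i,y_i)$. Keep only the terms
$i=1,2,m$. Since $x_2=x_m$ and $y_2=y_1$, we get
$$\ell(x)\>\ge\>\varphi(x_1,y_1)+\varphi(x_m,y_1)+\varphi(x_m,y_m)
\>\ge\>\eta\,b(x,\ell).$$
Hence $\sigma(K)\le2$ by Lemma \ref{bilinear}, and
$\sxdeg\Lambda(K)\le2$.

Suppose that the conditions fail. Given $\eta>0$, choose $a,a',b,b'$
that violate the inequality in (ii). Put
$$(x_1,\dots,x_n)=(a,a',\dots,a'),\qquad y=(b,\dots,b,b',-1),$$
and let $x_{n+1}=\sum_{i\le n}f(x_i)$ and $c=\sum_{i\le n}f^*(y_i)$.
This defines an $n$-pair with
$$\ell(x)\>=\>\varphi(a,b)+(n-2)\,\varphi(a',b)+\varphi(a',b')
\><\>n\eta\,b(x,\ell).$$
Hence $\sigma(K)=n$, and $\sxdeg\Lambda(K)=n$.
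\end{lab}

\begin{lab}
\emph{Proof of part} (d).
For rational $p>1$, the function $f(s)=|s|^p$ is convex,
differentiable and semialgebraic. By homogeneity and symmetry it
suffices to check \eqref{qs} for $t=1$. The quotient
$$\frac{f'(s+1)-f'(s)}{f'(s)-f'(s-1)}$$
is continuous and tends to $1$ as $|s|\to\infty$, so it is bounded. By
part (c), the ball $\{X\in\sfS^n\colon\tr|X|^p\le1\}$ has
$\sxdeg\le2$ for every $n\ge3$. The epigraph of the norm is the cone
over this ball, and forming the cone preserves the bound
\cite[Prop.~1.6]{s1}.

Finally let $A$ be a complex matrix of arbitrary format, and put
$$\tilde A=\begin{pmatrix}\operatorname{Re}A&-\operatorname{Im}A\\
\operatorname{Im}A&\operatorname{Re}A\end{pmatrix},\qquad
X=\begin{pmatrix}0&\tilde A\\\tilde A^t&0\end{pmatrix}.$$
The real symmetric matrix $X$ depends $\R$-linearly on $A$. Each
non-zero singular value of $A$ occurs twice with either sign among the
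eigenvalues of $X$, and the other eigenvalues vanish. So
$\|X\|_p=4^{1/p}\|A\|_p$, and the epigraph of $A\mapsto\|A\|_p$ is a
linear preimage of the cone just considered. This completes the proof
of Theorem~\ref{applications}.
\qed
\end{lab}


\begin{thebibliography}{99}

\bibitem{av}
G.~Averkov:
Optimal size of linear matrix inequalities in semidefinite approaches
to polynomial optimization.
SIAM J. Appl.\ Algebra Geom.\ \textbf{3}, 128--151 (2019).

\bibitem{btn}
A.~Ben-Tal, A.~Nemirovski:
\emph{Lectures on Modern Convex Optimization}.
SIAM, Philadelphia, 2001.

\bibitem{ba}
A.~Beurling, L.~Ahlfors:
The boundary correspondence under quasiconformal mappings.
Acta Math.\ \textbf{96}, 125--142 (1956).

\bibitem{br}
P.~Br\"and\'en:
Hyperbolicity cones of elementary symmetric polynomials are
spectrahedral.
Optim.\ Lett.\ \textbf{8}, 1773--1782 (2014).

\bibitem{bdp}
J.~Bri\"et, D.~Dadush, S.~Pokutta:
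On the existence of 0/1 polytopes with high semidefinite extension
complexity.
Math.\ Program.\ \textbf{153}, 179--199 (2015).

\bibitem{da}
C.~Davis:
All convex invariant functions of hermitian matrices.
Arch.\ Math.\ \textbf{8}, 276--278 (1957).

\bibitem{fa}
H.~Fawzi:
On representing the positive semidefinite cone using the second-order
cone.
Math.\ Program.\ \textbf{175}, 109--118 (2019).

\bibitem{ga}
L.~G\aa rding:
An inequality for hyperbolic polynomials.
J.~Math.\ Mech.\ \textbf{8}, 957--965 (1959).

\bibitem{gpt}
J.~Gouveia, P.\,A.~Parrilo, R.\,R.~Thomas:
Lifts of convex sets and cone factorizations.
Math.\ Oper.\ Res.\ \textbf{38}, 248--264 (2013).

\bibitem{km}
L.\,V.~Kovalev, D.~Maldonado:
Mappings with convex potentials and the quasiconformal Jacobian
problem.
Illinois J.\ Math.\ \textbf{49}, 1039--1060 (2005).

\bibitem{ku}
M.~Kummer:
Spectral linear matrix inequalities.
Adv.\ Math.\ \textbf{384}, 107749 (2021).

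\bibitem{ml}
M.~Marcus, L.~Lopes:
Inequalities for symmetric functions and Hermitian matrices.
Canad.\ J.\ Math.\ \textbf{9}, 305--312 (1957).

\bibitem{re}
J.~Renegar:
Hyperbolic programs, and their derivative relaxations.
Found.\ Comput.\ Math.\ \textbf{6}, 59--79 (2006).

\bibitem{ss}
R.~Sanyal, J.~Saunderson:
Spectral polyhedra.
arXiv:2001.04361.

\bibitem{sss}
R.~Sanyal, F.~Sottile, B.~Sturmfels:
Orbitopes.
Mathematika \textbf{57}, 275--314 (2011).

\bibitem{sa}
J.~Saunderson:
Limitations on the expressive power of convex cones without long
chains of faces.
SIAM J.\ Optim.\ \textbf{30}, 1033--1047 (2020).

\bibitem{sp}
J.~Saunderson, P.\,A.~Parrilo:
Polynomial-sized semidefinite representations of derivative
relaxations of spectrahedral cones.
Math.\ Program.\ \textbf{153}, 309--331 (2015).

\bibitem{s1}
C.~Scheiderer:
Second-order cone representation for convex sets in the plane.
SIAM J. Appl.\ Algebra Geom.\ \textbf{5}, 114--139 (2021).

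\bibitem{s2}
C.~Scheiderer:
Smooth hyperbolicity cones are second-order cone representable.
arXiv:2509.17121 (2025).

\end{thebibliography}
\end{document}
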